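# A short proof that maximum weight bipartite matching takes O(√m log n) semi-streaming passes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Song, Zhang, Zhang and Zhou proved that an exact maximum weight bipartite matching, with polynomially bounded integer weights, can be found in Õ(√m) passes and Õ(n) space. We give a short proof whose only nonelementary ingredient is the matrix Chernoff bound. It needs no isolation lemma, Laplacian solver, streaming sparsification theorem or theory of self-concordant functions. The algorithm is one loop, with one pass per iteration.

## 1. Introduction

Let $G=(V,E)$ be a simple bipartite graph with $n$ vertices and $m\ge1$ edges. The edges have weights $w_e\in\{0,\dots,W\}$, where $1\le W\le n^{O(1)}$. In each *pass*, the algorithm sees the weighted edges in an arbitrary order.

**Theorem.** *There is a randomized algorithm that finds a maximum weight matching of $G$ with probability $1-1/\mathrm{poly}(n)$, using $O(\sqrt m\log n)$ passes, $O(n\log^2 n)$ bits of space and polynomial time.*

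### Previous results

With unspecified logarithmic factors, these pass and space bounds are the main theorem of Liu, Song, Zhang, Zhang and Zhou [1, Theorem 10.1]. I know of no other proof, and the later results below do not imply it.

- For maximum *cardinality* matching in Õ(n) space, Assadi, Jambulapati, Jin, Sidford and Tian [2] obtain $n^{3/4+o(1)}$ passes. Hoppenworth, Li, Mahabadi and Tarnawski [3] improve this to $n^{2/3+o(1)}$.
- Van den Brand, Song and Weng [4] compute minimum cost flows to high accuracy in Õ(√n) passes, but use $\tilde O(n^{3/2})$ space.

The separate theorem of [1] on general linear programs is not considered here.

### What is new

The contribution is a simpler proof, with explicit logarithmic factors. The exponent of $m$ is unchanged. We keep the basic idea of [1], which is to follow the central path of the vertex cover program in short steps, as in Renegar's method [5]. Three observations remove the machinery around that idea.

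1. **Each sample of edges is drawn using the previous one.** The Hessian changes by a constant factor per step, so the previous sample gives good sampling probabilities for the next. This replaces the streaming sparsifier, the Spielman–Teng solver, the iterative refinement and the solver reductions used in [1].
2. **The degrees give an explicit start.** With suitable barrier weights on the vertices, the point $x_v=3\deg(v)$ is exactly central. Its Hessian is within a factor 2 of a diagonal matrix, so it also starts the sampling. This replaces the bounding box and the auxiliary central path.
3. **The reciprocal slacks are already almost a fractional matching.** One pass of cycle cancelling rounds them. This replaces the low-randomness isolation lemma, its streaming implementation and the strict complementarity argument.

The remaining interior point analysis is one algebraic identity (Lemma 2).

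The underlying tools are known. Leverage score sampling of graphs is due to Spielman and Srivastava [6]. Sampling from an earlier, cruder approximation appears in [7, 8], and along a central path in [9]. Newton steps with a sampled Hessian are studied in [10]. Weighted barriers are classical, and streaming cycle cancelling is used in [2]. We prove everything we need from these ideas.

### The one external tool

Besides the usual Chernoff bound, we use its matrix version. The following is [11, Theorem 1.1] with relative error $1/10$.

**Matrix Chernoff bound.** *Let $X$ be a finite sum of independent random positive semidefinite matrices of dimension at most $n$, each of operator norm at most $1/\lambda$. If $\mathbb E X=I$, then $0.9I\preceq X\preceq1.1I$ with probability at least $1-2ne^{-\lambda/300}$.*

## 2. States

Discard isolated vertices, so that every degree $d_v$ is at least 1. We keep $n$ for the original number of vertices. Let $\mathrm{OPT}\le nW/2$ be the maximum weight of a matching, and write $\|g\|_M=\sqrt{g^\top Mg}$.

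The index $i$ ranges over $V\cup E$. For a vertex $v$, let $a_v\in\mathbb R^V$ be its unit vector and put $w_v=0$. For an edge $e=uv$, let $a_e=a_u+a_v$. We use fixed *barrier weights* $k_e=1$ and $k_v\in[2d_v,3d_v]$, the latter chosen in Lemma 1. Thus
$$k_i\ge1,\qquad K:=\sum_i k_i\le7m .$$

A *state* is a pair $(x,t)\in\mathbb R^V\times\mathbb R_{>0}$ for which all the slacks
$$s_i=a_i^\top x-tw_i$$
are positive. In other words, $x_v>0$ for all vertices and $x_u+x_v>tw_{uv}$ for all edges. A state determines
$$y_i=\frac{k_i}{s_i},\qquad \ell=\sum_i y_ia_i,\qquad r=\ell-\mathbf 1,\qquad H=\sum_i\frac{k_i}{s_i^2}\,a_ia_i^\top .$$
Let $D=\operatorname{diag}(k_v/x_v^2)$ be the vertex part of $H$, so that $H\succeq D\succ0$. The state is **$\delta$-centered** if $\|r\|_{H^{-1}}\le\delta$.

For intuition, $-r$ and $H$ are the gradient and Hessian of $\sum_v x_v-\sum_i k_i\log s_i$. The number $\ell_v=y_v+\sum_{e\ni v}y_e$ is the load on $v$, so $(y_e)$ is a fractional matching when $r=0$. We never store the vector $(y_e)$. Each entry is computed from $(x,t)$ when its edge arrives.

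## 3. Five lemmas

**Lemma 1 (start).** *Let $x_v=3d_v$, let $0<t\le1/W$, and set*
$$k_v=x_v-\sum_{e\ni v}\frac{x_v}{s_e}.$$
*Then $(x,t)$ is a state, $2d_v\le k_v\le3d_v$, $r=0$, and $H/2\preceq D\preceq H$.*

*Proof.* For $e\ni v$ we have $s_e\ge x_v+3-1>x_v$. So each of the $d_v$ terms in the sum lies in $(0,1)$, which gives the bounds on $k_v$. Dividing the definition of $k_v$ by $x_v$ gives $\ell_v=1$. Finally, for every vector $g$,
$$g^\top(H-D)g=\sum_{uv\in E}\frac{(g_u+g_v)^2}{s_{uv}^2}\le\sum_v\frac{2d_v\,g_v^2}{x_v^2}\le g^\top Dg.\qquad\blacksquare$$

**Lemma 2 (step).** *Let $(x,t)$ be $\delta$-centered, with $\delta\le1/10$. Suppose that*
$$\|h-H^{-1}r\|_H\le\frac\delta5\qquad\text{and}\qquad 0\le\eta\le\frac{\delta}{15\sqrt m}.$$
*Then $(x',t')=(1+\eta)\cdot(x+h,\,t)$ is a $\frac34\delta$-centered state, and its matrix $H'$ satisfies $\frac34H\preceq H'\preceq\frac43H$.*

*Proof.* For $q\in\mathbb R^{V\cup E}$, write $\|q\|_k=(\sum_i k_iq_i^2)^{1/2}$. This is at least $\max_i|q_i|$. By Cauchy–Schwarz, $\sum_i y_iq_i\,a_i^\top g\le\|q\|_k\|g\|_H$ for every $g$. Hence
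$$\Big\|\sum_i y_iq_ia_i\Big\|_{H^{-1}}\le\|q\|_k.\tag{1}$$

Put $z_i=a_i^\top h/s_i$. Then $\|z\|_k=\|h\|_H\le1.2\delta\le0.12$. Since $\eta\le1/150$,
$$s_i'/s_i=(1+\eta)(1+z_i)\in[0.88,\,1.13].$$
So $(x',t')$ is a state, and $1.13^{-2}H\preceq H'\preceq0.88^{-2}H$. This gives the claim about $H'$.

Because $Hh=\sum_i y_iz_ia_i$, we have the identity
$$r'=(r-Hh)+\sum_i y_iq_ia_i,$$
where
$$q_i=\frac1{(1+\eta)(1+z_i)}-1+z_i=\frac{z_i^2-\eta/(1+\eta)}{1+z_i}.$$
By hypothesis, $\|r-Hh\|_{H^{-1}}\le0.2\delta$. Also
$$\|q\|_k\le\frac{0.12\|z\|_k+\eta\sqrt K}{0.88}\le\frac{0.144\delta+0.2\delta}{0.88}\le0.4\delta .$$
By (1), $\|r'\|_{H^{-1}}\le0.6\delta$. Therefore $\|r'\|_{H'^{-1}}\le1.13\cdot0.6\delta\le\frac34\delta$. ∎

The next lemma turns a rough approximation of $H$ into a sparse and accurate one.

**Lemma 3 (sample).** *Fix a state, a number $\lambda\ge1$, and a matrix $Q$ with $H/2\preceq Q\preceq2H$. Let $\tau_e$ be within a factor 2 of $a_e^\top Q^{-1}a_e/s_e^2$. Keep each edge independently with probability $p_e=\min(1,4\lambda\tau_e)$, and put*
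$$P=D+\sum_{e\text{ kept}}\frac{a_ea_e^\top}{p_es_e^2}.$$
*With probability at least $1-3ne^{-\lambda/300}$, at most $32\lambda n$ edges are kept and $0.9H\preceq P\preceq1.1H$.*

*Proof.* Let $f_e=H^{-1/2}a_e/s_e$ and $\sigma_e=\|f_e\|_2^2$. The hypotheses give $\sigma_e/4\le\tau_e\le4\sigma_e$. Taking traces in $\sum_e f_ef_e^\top\preceq I$ gives $\sum_e\sigma_e\le n$. So the expected number of kept edges is at most $16\lambda n$. By the Chernoff bound, the number exceeds $32\lambda n$ with probability at most $e^{-16\lambda n/3}$.

The matrix $H^{-1/2}PH^{-1/2}$ has mean $I$. Each edge with $p_e<1$ contributes an independent term of norm at most $\sigma_e/p_e\le1/\lambda$. The rest is a fixed positive semidefinite matrix, which we split into equal pieces of norm at most $1/\lambda$. Now apply the matrix Chernoff bound. ∎

**Lemma 4 (fractional matching).** *In a $\delta$-centered state with $\delta\le1/10$,*
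$$\frac1{1+\delta}\le\ell_v\le\frac1{1-\delta}\quad\text{for all }v,$$
*and*
$$\sum_e w_ey_e=\frac{x^\top\ell-K}{t}\ge\frac{\mathrm{OPT}}{1+\delta}-\frac Kt.\tag{2}$$

*Proof.* Since $k_v\ge1$, we have $H_{vv}\le y_v^2+\sum_{e\ni v}y_e^2\le\ell_v^2$. Thus
$$|\ell_v-1|=|a_v^\top r|\le\|a_v\|_H\|r\|_{H^{-1}}\le\delta\ell_v,$$
which is the first claim. The equality in (2) follows by expanding $K=\sum_i y_is_i$. For the inequality, sum $x_u+x_v>tw_{uv}$ over an optimal matching. Since $x>0$, this gives $\sum_v x_v\ge t\,\mathrm{OPT}$, and hence $x^\top\ell\ge t\,\mathrm{OPT}/(1+\delta)$. ∎

**Lemma 5 (rounding).** *Let $B\le n^{O(1)}$ be a positive integer. Suppose that each edge arrives with an integer multiplicity $b_e\ge0$, and that $\sum_{e\ni v}b_e\le B$ for all $v$. Then one pass and $O(n\log n)$ bits suffice to find a matching of weight at least $\frac1B\sum_e w_eb_e$.*

*Proof.* Maintain a forest whose edges have positive integer multiplicities. Insert each arriving edge that has $b_e>0$. If it closes a cycle, that cycle is even, so it splits into two alternating matchings $M_1,M_2$ with $w(M_1)\le w(M_2)$. Let $c$ be the least multiplicity on $M_1$. Subtract $c$ on $M_1$, add $c$ on $M_2$, and delete the edges of multiplicity zero. This restores a forest, preserves the sum of multiplicities at each vertex, and does not decrease $\sum_e w_eb_e$.

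After the pass, each edge of the forest can be given as many colors from $\{1,\dots,B\}$ as its multiplicity, with adjacent edges getting disjoint sets. To see this, work down from the roots and note that each vertex needs at most $B$ colors. The $B$ color classes are matchings, and their average weight is at least the claimed bound. So it suffices to output a maximum weight matching of the forest, found by dynamic programming. ∎

## 4. The algorithm and proof of the theorem

Let $\lambda=\lceil C\log n\rceil$ for a large constant $C$.

> 1. In two passes, compute the degrees and then the weights $k_v$ of Lemma 1, with $x_v=3d_v$ and $t=1/W$. Set $Q\leftarrow D$ and $\delta\leftarrow1/10$.
> 2. While $\delta>1/(10nW)$:
>    - In one pass, compute $r$ and draw the sample $P$ of Lemma 3, using $Q$.
>    - With $\eta=\delta/(15\sqrt m)$, set $(x,t)\leftarrow(1+\eta)\cdot(x+P^{-1}r,\,t)$ and $Q\leftarrow P$.
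>    - If $t\ge28m$, set $\delta\leftarrow\frac34\delta$.
> 3. In one pass, apply Lemma 5 with $B=4mW$ and $b_e=\lfloor(1-\delta)B\,y_e\rfloor$.

We first analyze the algorithm in exact arithmetic.

**Passes.** Until $t$ reaches $28m$, each iteration multiplies it by $1+1/(150\sqrt m)$. This takes $O(\sqrt m\log n)$ iterations. After that, $\delta$ decreases geometrically, and the loop ends within $O(\log n)$ further iterations.

**Invariant.** We claim that, as long as every sample satisfies the conclusion of Lemma 3, the following holds between iterations:
$$(x,t)\text{ is a }\delta\text{-centered state},\qquad H/2\preceq Q\preceq2H .$$
Lemma 1 gives this initially. Suppose it holds at the start of an iteration, and that $0.9H\preceq P\preceq1.1H$. The eigenvalues of $H^{1/2}P^{-1}H^{1/2}$ are then within $1/9$ of 1, so
$$\|P^{-1}r-H^{-1}r\|_H\le\delta/9.\tag{3}$$
By Lemma 2, the new state is $\frac34\delta$-centered, and
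$$\tfrac12H'\preceq0.9H\preceq P\preceq1.1H\preceq2H'.$$
This proves the claim. Each pass uses fresh coins, so Lemma 3 applies conditionally on the past. By a union bound, all samples succeed with probability $1-1/\mathrm{poly}(n)$.

**Optimality.** At the end, $K/t\le1/4$ and $2\delta\,\mathrm{OPT}\le1/10$. By Lemma 4, $\sum_{e\ni v}b_e\le(1-\delta)B\ell_v\le B$, so Lemma 5 applies. By (2), the matching it returns has weight at least
$$(1-\delta)\sum_e w_ey_e-\frac{mW}{B}\ \ge\ (1-2\delta)\,\mathrm{OPT}-\frac14-\frac14\ >\ \mathrm{OPT}-1 .$$
The weights are integers, so this matching is optimal.

**Space.** We store $O(1)$ vectors indexed by $V$ and the two matrices $P$ and $Q$, each as a list of $O(n\log n)$ terms. It remains to check that the linear systems can be solved in this space, and that $O(\log n)$ bits per number suffice.

*Magnitudes.* We always have $t=O(m)$, because $\eta$ decreases geometrically once $t\ge28m$. Lemma 4 gives $y_i\le10/9$, so $s_i\ge0.9$. It also gives $\ell_v\ge10/11$ and $x^\top\ell=K+t\sum_e w_ey_e\le n^{O(1)}$. So all $x_v$ and $s_i$ are at most $n^{O(1)}$. From $H_{vv}\le\ell_v^2$ and $(g_u+g_v)^2\le2g_u^2+2g_v^2$, we get
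$$D\preceq H\preceq2\operatorname{diag}(H_{vv})\preceq2.5I .$$
Hence every $P$ and $Q$ has its eigenvalues in $[1/N,3]$, for some $N=n^{O(1)}$.

*Linear systems.* To compute $M^{-1}f$ for $M\in\{P,Q\}$, start from $g=0$ and repeat
$$g\leftarrow g+(f-Mg)/3 .$$
This uses $O(n)$ extra numbers and does not read the stream. Each repetition multiplies the Euclidean error by at most $1-1/(3N)$. Rounding errors of size $\varepsilon$ per repetition therefore add at most $3N\varepsilon$ in total. So $O(N\log n)$ repetitions with $O(\log n)$-bit numbers give any prescribed inverse-polynomial accuracy. In particular, we can compute $\tau_e$ when $e$ arrives, since the quantity it approximates is at least $n^{-O(1)}$.

*Precision.* Keep $x_v$, $t$, $k_v$ and $\tau_e$ on a sufficiently fine binary grid, with $O(\log n)$ bits each.

- In step 1, round $t$ and each term $x_v/s_e$ down. The proof of Lemma 1 is unchanged, except that $r$ is polynomially small instead of zero. The state is still $\frac1{10}$-centered.
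- In step 2, choose $t'$ on the grid so that $\eta=t'/t-1$ lies between half its nominal value and its nominal value. Compute $r$ and $P^{-1}r$ to inverse-polynomial accuracy, and round $x'$. The step actually taken is $h=x'/(1+\eta)-x$, and on a fine enough grid $\|h-P^{-1}r\|_H\le\delta/12$. By (3) and $\frac19+\frac1{12}<\frac15$, Lemma 2 still applies.
- The numbers $\delta$, $p_e$ and $b_e$ are rationals with $O(\log n)$ bits and are handled exactly.

Finally, abort if a sample is too large or a number leaves its stated range. This happens only when some sample fails, and it makes the resource bounds hold on every run. The algorithm uses $O(n\log^2n)$ bits and polynomial time. This proves the theorem. ∎

**Remark (vertex cover).** The same run gives the other graph result of [1], its Theorem 1.2. Step 3 shows that $(1-\delta)\sum_e w_ey_e\le\mathrm{OPT}+\frac14$. By Lemma 4,
$$\sum_v x_v/t\le\tfrac{1+\delta}{1-\delta}\big(\mathrm{OPT}+\tfrac12\big)<\mathrm{OPT}+1 .$$
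For $\theta\in[0,1)$, assign $\lfloor x_u/t+\theta\rfloor$ to each left vertex $u$ and $\lceil x_v/t-\theta\rceil$ to each right vertex $v$. These are nonnegative integers. Their sum on an edge $e$ exceeds $w_e-1$, so it is at least $w_e$. For uniform $\theta$, their expected total is $\sum_v x_v/t$. Hence one of the $O(n)$ distinct roundings has total $\mathrm{OPT}$. For unit weights, this is a minimum vertex cover.

## References

1. S. C. Liu, Z. Song, H. Zhang, L. Zhang, T. Zhou. Space-efficient interior point method, with applications to linear programming and maximum weight bipartite matching. ICALP 2023. arXiv:2009.06106.
2. S. Assadi, A. Jambulapati, Y. Jin, A. Sidford, K. Tian. Semi-streaming bipartite matching in fewer passes and optimal space. SODA 2022. arXiv:2011.03495.
3. G. Hoppenworth, G. Z. Li, S. Mahabadi, J. Tarnawski. Semi-streaming reachability and shortest paths in $n^{1/3+o(1)}$ passes. arXiv:2611.05061, 2026.
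4. J. van den Brand, Z. Song, A. Weng. Computing flows in subquadratic space. arXiv:2605.09547, 2026.
5. J. Renegar. A polynomial-time algorithm, based on Newton's method, for linear programming. *Mathematical Programming* 40, 1988.
6. D. A. Spielman, N. Srivastava. Graph sparsification by effective resistances. *SIAM Journal on Computing* 40, 2011.
7. M. Li, G. L. Miller, R. Peng. Iterative row sampling. FOCS 2013.
8. M. Kapralov, Y. T. Lee, C. Musco, C. Musco, A. Sidford. Single pass spectral sparsification in dynamic streams. FOCS 2014. arXiv:1407.1289.
9. Y. T. Lee, A. Sidford. Efficient inverse maintenance and faster algorithms for linear programming. FOCS 2015.
10. M. Pilanci, M. J. Wainwright. Newton sketch: a linear-time optimization algorithm with linear-quadratic convergence. arXiv:1505.02250, 2015.
11. J. A. Tropp. User-friendly tail bounds for sums of random matrices. *Foundations of Computational Mathematics* 12, 2012.
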